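\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\E{{\mathcal E}}
\def\hE{\widehat{\mathcal E}}
\def\X{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\N{{\mathfrak N}}
\def\Pic{\operatorname{Pic}}
\def\Num{\operatorname{Num}}
\def\Orth{\operatorname{O}}
\def\id{\operatorname{id}}

\begin{document}

\title[Components of moduli of polarized Enriques surfaces]{A short proof of Knutsen's theorem on moduli of polarized Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knutsen's theorem that the polarized Enriques surfaces lying over a given component of the moduli space of numerically polarized ones form a reducible space exactly when the numerical class is $2$-divisible. We write the polarization as the push-forward of a cohomology class on the $K3$ cover. One Eichler transvection of the $K3$ lattice then turns $L$ into $L+K_S$, and no degeneration or projective model is needed. We also deduce Knutsen's classification of the components by $11$-tuples of integers.
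\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 2$. Let $\E_g$ be the coarse moduli space \cite[Thm.~1.13]{Vie} of pairs $(S,L)$, where $S$ is a complex Enriques surface and $L$ is an ample line bundle with $L^2=2g-2$. Remembering only the class $[L]$ in $\Num S=\Pic S/\{0,K_S\}$ gives a morphism $\rho_g:\E_g\to\hE_g$ to the moduli space of numerically polarized Enriques surfaces, constructed by Gritsenko and Hulek \cite[Thm.~3.2 and Prop.~4.1]{GH}. Put $\N:=U\oplus E_8(-1)$. By construction, $\hE_g$ is a disjoint union of irreducible varieties $\hE_\ell$, one for each $\Orth(\N)$-orbit of vectors $\ell\in\N$ with $\ell^2=2g-2$. The points of $\hE_\ell$ are the pairs $(S,[L])$ such that some isometry $\N\to\Num S$ sends $\ell$ to $[L]$.

Gritsenko and Hulek asked when $\rho_g^{-1}(\hE_\ell)$ is connected \cite[Question~4.2]{GH}. Our purpose is to give a simple proof of the answer, which is due to Knutsen \cite[Thm.~1.1]{Kn}:

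\begin{thm}\label{thm:main}
The space $\rho_g^{-1}(\hE_\ell)$ is irreducible if $\ell\notin 2\N$. If $\ell\in2\N$, it has exactly two irreducible components, and they are disjoint.
\end{thm}

The difficulty is to deform $(S,L)$ to $(S,L+K_S)$. In \cite{Kn} this is done by degenerating $S$ to a union of a rational and an elliptic ruled surface, showing that projective models of this union are smooth points of the Hilbert scheme, and constructing monodromy case by case according to a normal form of $L$. A partial result had been obtained in \cite{CDGK}. In closely related work, Dolgachev and Markushevich \cite[\S3]{DM} obtain the irreducibility of the moduli space of \emph{supermarked} Enriques surfaces, in which all of $\Pic S$ is marked. They use the geometry of Fano models in $\PP^5$ and the monodromy of their half-fibers, and they suggest that a description by periods should exist \cite[Rem.~3.8]{DM}.

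At first sight periods cannot distinguish $L$ from $L+K_S$, because the two have the same pull-back to the $K3$ cover $\pi:X\to S$. We use the push-forward instead. The map $\pi_*:H^2(X,\ZZ)\to\Pic S$ is onto, so a marking of $X$ controls the whole Picard group, including its torsion. An explicit change of marking then replaces $L$ by $L+K_S$ (Proposition \ref{prop:key}), and the theorem follows from the connectedness of a period domain. The only deep input is the classical theory of periods of $K3$ surfaces, on which the construction of $\hE_g$ already rests.

The separate ingredients are known. The map $\pi_*$ was described by Beauville \cite[\S3 and Cor.~5.5]{Be} in his work on the Brauer group, and the change of marking is a transvection in the sense of Eichler \cite{Ei}. Deforming Enriques surfaces by moving their periods goes back to Horikawa, cf.\ \cite[Ch.~VIII]{BHPV}; Oberdieck \cite[Prop.~3.3]{Ob} uses it to determine the monodromy on $H^2(X,\ZZ)$. Our contribution is the observation that together they give Theorem \ref{thm:main} directly.

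We also recover the list of components of $\E_g$ given in \cite[Thm.~1.4]{Kn}. An \emph{isotropic $10$-sequence} on $S$ consists of effective divisors $E_1,\ldots,E_{10}$ with $E_i\cdot E_j=1-\delta_{ij}$. Consider the nondecreasing tuples $(E_1\cdot L,\ldots,E_{10}\cdot L)$ given by such sequences, and compare them first by their sums and then lexicographically. The least one is Knutsen's \emph{$\phi$-vector} $\underline\phi(L)$. Put $\varepsilon_L=1$ if $L+K_S\in2\Pic S$, and $\varepsilon_L=0$ otherwise.

\begin{thm}\label{thm:list}
The irreducible components of $\E_g$ are the nonempty fibers of the map $(S,L)\mapsto(\underline\phi(L),\varepsilon_L)$. A tuple of integers $(\phi_1,\ldots,\phi_{10},\varepsilon)$ is a value of this map if and only if
\begin{itemize}
\item[(i)] $0<\phi_1\leq\cdots\leq\phi_{10}$;
\item[(ii)] $s:=\frac13\sum\phi_i$ is an integer;
\item[(iii)] $\phi_1+\cdots+\phi_7\geq2(\phi_8+\phi_9+\phi_{10})$;
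\item[(iv)] $\varepsilon\in\{0,1\}$, and $\varepsilon=0$ unless all $\phi_i$ are even;
\item[(v)] $s^2-\sum\phi_i^2=2g-2$.
\end{itemize}
A polarized surface $(S,L)$ lies in the corresponding component if and only if
\begin{equation}\label{eq:pres}
L\sim\sum_{i=1}^7(\phi_8-\phi_i)E_i+\sum_{i=9}^{10}(s-2\phi_8-\phi_i)E_i+(s-3\phi_8)E_{9,10}+\varepsilon K_S
\end{equation}
for some isotropic $10$-sequence, where $E_{9,10}\sim\frac13\sum E_i-E_9-E_{10}$.
\end{thm}

In \S\ref{sec:mark} we construct the change of marking, and in \S\ref{sec:fam} we put the marked surfaces into one connected family. Theorem \ref{thm:main} follows in \S\ref{sec:proof}. The last section, which is not needed for Theorem \ref{thm:main}, contains the proof of Theorem \ref{thm:list}. No result of \cite{Kn}, \cite{CDGK} or \cite{DM} is used.

\section{Markings and the canonical class}\label{sec:mark}

Let $S$ be an Enriques surface, $\pi:X\to S$ its universal cover and $\iota$ the covering involution. Recall that $\Pic S=H^2(S,\ZZ)$, that its torsion subgroup is $\{0,K_S\}$, and that $\Num S\cong\N$ \cite[\S VIII.15]{BHPV}. Set
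\[
\Lambda:=\N\oplus\N\oplus U,\qquad \sigma(x,y,z):=(y,x,-z).
\]
From now on $U$ denotes the last summand of $\Lambda$. A \emph{marking} of $S$ is an isometry $\mu:\Lambda\to H^2(X,\ZZ)$ with $\iota^*\mu=\mu\sigma$. Markings exist by \cite[Lemma VIII.19.1]{BHPV}.

Let $\pi_*:H^2(X,\ZZ)\to H^2(S,\ZZ)$ be the map Poincar\'e dual to the push-forward on $H_2$. It satisfies $\pi_*\iota^*=\pi_*$ and $\pi^*\pi_*=1+\iota^*$. To a marking $\mu$ we attach the homomorphism
\[
p_\mu:\N\longrightarrow\Pic S,\qquad p_\mu(x):=\pi_*\mu(x,0,0).
\]
Then
\begin{equation}\label{eq:pull}
\pi^*p_\mu(x)=\mu(x,x,0).
\end{equation}
Since $\pi^*$ doubles intersection numbers, $p_\mu$ preserves them. As $\N$ is unimodular, $p_\mu$ induces an isometry of $\N$ onto $\Num S$. Hence
\begin{equation}\label{eq:split}
\Pic S=p_\mu(\N)\oplus\{0,K_S\}.
\end{equation}

The following lemma is contained in \cite[Cor.~5.5]{Be}. We include a direct proof.

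\begin{lemma}\label{lem:u}
There is a vector $u\in U$ with $u^2=0$ and $\pi_*\mu(u)=K_S$.
\end{lemma}

\begin{proof}
In Hopf's exact sequence $\pi_2(S)\to H_2(S,\ZZ)\to H_2(\pi_1(S),\ZZ)\to0$ \cite[Thm.~II.5.2]{Br}, the last group is $H_2(\ZZ/2,\ZZ)=0$. Thus every class in $H_2(S,\ZZ)$ is represented by a map from the $2$-sphere. Such a map lifts to $X$, so $\pi_*$ is onto.

Since $\pi_*\mu(x,y,0)=p_\mu(x+y)$, it follows from \eqref{eq:split} that $\pi_*\mu$ does not vanish on $U$. It is therefore nonzero on one of the two isotropic basis vectors of $U$, say $u$. As $\sigma u=-u$, we have $\pi_*\mu(u)=-\pi_*\mu(u)$. Hence $\pi_*\mu(u)$ is the nonzero torsion class $K_S$.
\end{proof}

\begin{proposition}\label{prop:key}
For every marking $\mu$ of $S$ and every $a\in\N$, there is a marking $\mu'$ of $S$ such that
\[
p_{\mu'}(x)=p_\mu(x)+(a\cdot x)K_S\quad\text{for all }x\in\N.
\]
\end{proposition}

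\begin{proof}
Take $u$ as in Lemma \ref{lem:u} and put $v:=(a,-a,0)$, so that $u^2=u\cdot v=0$ and $v^2=2a^2$. Expanding $T(w)^2$ shows that the Eichler transvection
\[
T(w):=w+(w\cdot u)v-(w\cdot v)u-a^2(w\cdot u)u
\]
is an isometry of $\Lambda$. It commutes with $\sigma$, because $\sigma$ changes the signs of both $u$ and $v$. Thus $\mu':=\mu T$ is a marking. Now apply $\pi_*\mu$ to $T(x,0,0)=(x,0,0)-(a\cdot x)u$.
\end{proof}

\section{Families of marked Enriques surfaces}\label{sec:fam}

We first recall the classical description of marked polarized $K3$ surfaces. For $h\in\Lambda$ with $h^2>0$, let
\[
\Omega_h:=\{[\omega]\in\PP(\Lambda\otimes\CC)\;|\;\omega^2=\omega\cdot h=0,\ \omega\cdot\overline\omega>0\}.
\]
The hyperplanes $\delta^\perp$, for $\delta\in\Lambda$ with $\delta^2=-2$ and $\delta\cdot h=0$, are locally finite in $\Omega_h$. Let $\Omega_h^\circ$ be the complement of their union. An \emph{$h$-marked family} over a complex manifold $B$ is a smooth proper family $\X\to B$ of $K3$ surfaces, with locally constant isometries $\mu_t:\Lambda\to H^2(X_t,\ZZ)$ such that every $\mu_t(h)$ is an ample class. Its \emph{period map} is $t\mapsto\mu_t^{-1}H^{2,0}(X_t)$. The Torelli theorem and the surjectivity of the period map say that $\Omega_h^\circ$ is a fine moduli space for such families, cf.\ \cite[Ch.~6, \S3 and Ch.~7]{Hu}. That is:
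\begin{itemize}
\item[(P1)] The period maps of $h$-marked families over $B$ are exactly the holomorphic maps $B\to\Omega_h^\circ$.
\item[(P2)] Between two $h$-marked families with the same period map there is a unique isomorphism over $B$ compatible with the markings.
\end{itemize}

For $\ell\in\N$ with $\ell^2=2g-2$, define
\[
Z_\ell:=\{(S,L)\in\E_g\;|\;L=p_\mu(\ell)\text{ for some marking $\mu$ of $S$}\}.
\]

\begin{proposition}\label{prop:irr}
We have $\rho_g(Z_\ell)=\hE_\ell$, and $Z_\ell$ is irreducible in the Zariski topology.
\end{proposition}

\begin{proof}
For $\gamma\in\Orth(\N)$, replacing $\mu$ by the marking $\mu\circ(\gamma\oplus\gamma\oplus\id)$ replaces $p_\mu$ by $p_\mu\gamma$. Hence the $p_\mu$ induce all isometries $\N\to\Num S$. This proves the first assertion, and in particular $Z_\ell\neq\emptyset$. For the second we show that $Z_\ell$ is the image of a connected complex manifold.

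\smallskip
\emph{The base.} Put $h:=(\ell,\ell,0)$. By \eqref{eq:pull}, $p_\mu(\ell)$ is ample if and only if $\mu(h)$ is. Since $p_g(S)=0$, the period of a marked Enriques surface lies in $\PP(\Lambda^-\otimes\CC)$, where
\[
\Lambda^-:=\ker(1+\sigma)\cong\N(2)\oplus U.
\]
This lattice is orthogonal to $h$ and has signature $(2,10)$. So $\Omega_h\cap\PP(\Lambda^-\otimes\CC)$ is a manifold with two connected components, corresponding to the two orientations of positive $2$-planes. Fix one of them, $D$, and set $B:=D\cap\Omega_h^\circ$.

The isometry $\tau(x,y,z):=(x,y,-z)$ commutes with $\sigma$ and exchanges the two components, and $p_{\mu\tau}=p_\mu$. Therefore every point of $Z_\ell$ is given by a marked surface with period in $B$. In particular $B$ is nonempty. Being the complement of a closed analytic subset of $D$, it is connected.

\smallskip
\emph{The family.} By (P1) there is an $h$-marked family $(\X,\mu_t)$ over $B$ whose period map is the inclusion. The $h$-marked family $(\X,\mu_t\sigma)$ has the same period map. By (P2) there is an automorphism $\iota$ of $\X$ over $B$ with $\iota_t^*\mu_t=\mu_t\sigma$, and $\iota^2=\id$ by uniqueness. Applying (P2) over a point, we also see:
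\begin{itemize}
\item[$(*)$] If $(S,\mu)$ is a marked Enriques surface with $p_\mu(\ell)$ ample and period $t\in B$, then its $K3$ cover, with its marking and involution, is isomorphic to $(X_t,\mu_t,\iota_t)$.
\end{itemize}

The fixed locus $F$ of $\iota$ is a closed submanifold of $\X$, whose tangent vectors are the $\iota$-invariant ones. The map $F\to B$ is proper. It is also a submersion, since a lift of a tangent vector of $B$ can be averaged under $\iota$. Its image is thus open and closed, and by $(*)$ it is not all of $B$. Hence $F=\emptyset$, and $\X/\iota\to B$ is a smooth family of Enriques surfaces $S_t$ with markings $\mu_t$.

\smallskip
\emph{The polarization.} The ample classes $L_t:=p_{\mu_t}(\ell)\in H^2(S_t,\ZZ)$ are locally constant in $t$, as they are defined topologically. Since $h^1(\cO_{S_t})=h^2(\cO_{S_t})=0$, the exponential sequence shows that, over any small ball in $B$, they come from a line bundle on the total space. So $t\mapsto(S_t,L_t)$ is a holomorphic map $B\to\E_g$, and its image is $Z_\ell$ by $(*)$. A connected complex manifold is not a union of two proper closed analytic subsets, whence $Z_\ell$ is irreducible.
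\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z'_\ell$ be the image of $Z_\ell$ under the involution $(S,L)\mapsto(S,L+K_S)$ of $\E_g$. By Proposition \ref{prop:irr}, both sets are irreducible and
\[
\rho_g^{-1}(\hE_\ell)=Z_\ell\cup Z'_\ell.
\]

Suppose that $\ell\notin2\N$. By unimodularity there is an $a\in\N$ with $a\cdot\ell$ odd. For every marking $\mu$, Proposition \ref{prop:key} gives a marking $\mu'$ with $p_{\mu'}(\ell)=p_\mu(\ell)+K_S$. Hence $Z'_\ell\subset Z_\ell$, and $\rho_g^{-1}(\hE_\ell)=Z_\ell$ is irreducible.

Suppose that $\ell\in2\N$. By \eqref{eq:split}, the class $L$ is $2$-divisible in $H^2(S,\ZZ)$ at every point of $Z_\ell$ and at no point of $Z'_\ell$. This condition is locally constant in families, so it defines an open and closed subset of $\E_g$. Thus $Z_\ell$ and $Z'_\ell$ are disjoint and closed in $\rho_g^{-1}(\hE_\ell)$, and they are its two irreducible components.
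\end{proof}

\section{The Weyl chamber and proof of Theorem \ref{thm:list}}\label{sec:phi}

It remains to list the $\Orth(\N)$-orbits. As in the work of Dutour Sikiri\'c and Hulek \cite[\S3]{DH}, we use the Weyl chamber of $\N$. The entries of the $\phi$-vector turn out to be linear coordinates on it.

The lattice $\N$ is generated by vectors $e_1,\ldots,e_{10}$ with $e_i\cdot e_j=1-\delta_{ij}$, together with $d:=\frac13\sum e_i$. The $(-2)$-vectors
\[
\alpha_0:=d-e_8-e_9-e_{10},\qquad\alpha_i:=e_{i+1}-e_i\quad(1\leq i\leq9)
\]
form a root basis of type $E_{10}$. Let $W$ be the group generated by the reflections in these roots, and let $C:=\{x\in\N\;|\;x\cdot\alpha_i\geq0\text{ for all }i\}$. We use two standard facts, cf.\ \cite[Ch.~II]{CD} and \cite[\S\S3.12 and 5.10]{Kac}:
\begin{itemize}
\item[(W1)] $W$ is the group of all isometries of $\N$ preserving each half of the cone $\{x^2>0\}$, and every $\Orth(\N)$-orbit of vectors of positive square meets $C$ exactly once.
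\item[(W2)] For $y\in C$ and $w\in W$, the vector $wy-y$ is a nonnegative combination of the $\alpha_i$. In particular, $wy\cdot x\geq y\cdot x$ for all $x\in C$.
\end{itemize}
We also need the following well-known observation:
\begin{itemize}
\item[(W3)] If $f_1,\ldots,f_{10}\in\N$ satisfy $f_i\cdot f_j=1-\delta_{ij}$, then $e_i\mapsto f_i$ defines an isometry of $\N$.
\end{itemize}
Indeed, the basis dual to $(f_i)$ is $(\frac19\sum_j f_j-f_i)$. So the discriminant group of the span of the $f_i$ is cyclic of order $9$, and the only unimodular overlattice is obtained by adjoining $\frac13\sum f_j$.

\begin{lemma}\label{lem:coord}
The map $\ell\mapsto(\phi_i):=(\ell\cdot e_i)$ is a bijection from $\{\ell\in C\;|\;\ell^2>0\}$ onto the set of integer tuples satisfying conditions (i)--(iii) of Theorem \ref{thm:list}. We have $\ell^2=s^2-\sum\phi_i^2$, and $\ell\in2\N$ if and only if all $\phi_i$ are even. Moreover, with $e_{9,10}:=d-e_9-e_{10}$,
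\begin{equation}\label{eq:ell}
\ell=\sum_{i=1}^7(\phi_8-\phi_i)e_i+\sum_{i=9}^{10}(s-2\phi_8-\phi_i)e_i+(s-3\phi_8)e_{9,10}.
\end{equation}
\end{lemma}

\begin{proof}
We have $s=\ell\cdot d$. The map $\ell\mapsto(\ell\cdot e_i)$ is a bijection from $\N$ onto the integer tuples satisfying (ii), with inverse $\ell=sd-\sum\phi_ie_i$. This formula gives \eqref{eq:ell} and the value of $\ell^2$. It also gives the divisibility criterion, as $s$ is even when all $\phi_i$ are.

The condition $\ell\in C$ says that $(\phi_i)$ is nondecreasing and satisfies (iii). These inequalities force $\phi_1\geq0$. If in addition $\ell^2>0$, then $\ell^\perp$ is negative definite, so $\phi_1>0$. Conversely, assume (i)--(iii), so that $s\geq\phi_8+\phi_9+\phi_{10}$. Then the coefficients in \eqref{eq:ell} are nonnegative and not all zero, while $\ell\cdot e_i>0$ and $\ell\cdot e_{9,10}\geq\phi_8>0$. Hence $\ell^2>0$.
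\end{proof}

\begin{lemma}\label{lem:phi}
If $\ell\in C$ and $(S,[L])\in\hE_\ell$, then $\underline\phi(L)=(\ell\cdot e_1,\ldots,\ell\cdot e_{10})$.
\end{lemma}

\begin{proof}
Identify $\Num S$ with $\N$ so that $[L]=\ell$. Since $e_i^2=0$ and $e_i\cdot\ell>0$, every line bundle of class $e_i$ is effective by Riemann--Roch. So the $e_i$ are the classes of an isotropic $10$-sequence.

Let $f_1,\ldots,f_{10}$ be the classes of any isotropic $10$-sequence. By (W3) we have $f_i=we_i$ for an isometry $w$. As $e_1\cdot\ell$ and $f_1\cdot\ell$ are both positive, $w\in W$ by (W1). Each partial sum $y_k:=e_1+\cdots+e_k$ lies in $C$, because $y_k\cdot\alpha_0=\max\{0,k-7\}$ and $y_k\cdot\alpha_i=\delta_{ik}$ for $i\geq1$. By (W2),
\[
(f_1+\cdots+f_k)\cdot\ell\geq(e_1+\cdots+e_k)\cdot\ell\qquad(1\leq k\leq10).
\]
Thus the nondecreasing tuple $(e_i\cdot\ell)$ is least both by its sum and lexicographically.
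\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By \S\ref{sec:proof} and (W1), the components of $\E_g$ are the sets $Z_\ell$ for $\ell\in C$ with $\ell^2=2g-2$, together with the sets $Z'_\ell$ for those $\ell$ that also lie in $2\N$. By \eqref{eq:split}, we have $\varepsilon_L=0$ on the former and $\varepsilon_L=1$ on the latter. Lemmas \ref{lem:coord} and \ref{lem:phi} now give the first two assertions.

A member of the component corresponding to $(\ell,\varepsilon)$ has $L=p_\mu(\ell)+\varepsilon K_S$ for some marking $\mu$. The line bundles $E_i:=p_\mu(e_i)$ are effective as above, and applying $p_\mu$ to \eqref{eq:ell} gives \eqref{eq:pres}.

Conversely, assume \eqref{eq:pres}. By (W3) and \eqref{eq:ell}, the map $e_i\mapsto[E_i]$ is an isometry $\N\to\Num S$ sending $\ell$ to $[L]$. If $\ell\notin2\N$, then $\varepsilon_L=0=\varepsilon$. If $\ell\in2\N$, all coefficients in \eqref{eq:ell} are even, and again $\varepsilon_L=\varepsilon$. So $(S,L)$ lies in the component corresponding to $(\ell,\varepsilon)$.
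\end{proof}

\end{document}
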